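\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Ps{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Integral point sets of minimum diameter in the Euclidean plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integral point set is a set of points in the Euclidean plane with pairwise integral distances. Kurz and Wassermann conjectured that for $n\ge9$ a non-collinear integral point set of $n$ points with minimum diameter has $n-1$ points on a line.

In this article we prove the conjecture for all sufficiently large $n$ and show that the extremal sets come from the divisors of a single integer. We give an asymptotic formula for the largest cardinality of a non-collinear integral point set of diameter at most $N$, which shows that the minimum diameter is $n^{(1/\log 4+o(1))\log\log n}$. Furthermore, we determine the growth rate of the largest sets having at least two points off every line.
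\end{abstract}

\section{Introduction}

Integral distances have long connected geometry with number theory. In 1945 Anning and Erd\H{o}s \cite{AE} showed that an infinite plane point set with pairwise integral distances lies on a line, while there are arbitrarily large finite ones which do not. This leads to the problem of finding the minimum diameter $d(2,n)$ of a non-collinear integral point set of $n$ points, see \cite[Section~5.11]{BMP}, and the shape of the sets attaining it.

Harborth, Kemnitz and M\"oller \cite{HKM} proved $d(2,n)\le n^{O(\log\log n)}$, and Solymosi \cite{Sol} gave a linear lower bound. Kurz and Wassermann \cite{KW} computed $d(2,n)$ for $n\le122$. They found that from $n=9$ on the extremal sets consist of $n-1$ collinear points and one further point, and conjectured that this holds for all $n\ge9$. For sets of this shape they proved the lower bound $n^{(1/\log16-o(1))\log\log n}$. Kiermaier and Kurz \cite{KK} name this conjectural structure as a motivation for studying integral point sets over finite fields.

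The strongest result so far is due to Greenfeld, Iliopoulou and Peluse \cite{GIP}. They showed that a large integral point set lies almost entirely on a line or a circle (Theorem~\ref{thm:gip}), and deduced $d(2,n)\ge n^{c\log\log n}$ for some $c>0$. They state two problems as open: the exact asymptotics of $d(2,n)$, and the conjecture of Kurz and Wassermann for large $n$.

In this article we solve both. For a positive integer $E$ let
\[
\Ps_E=\{(0,2\sqrt E)\}\cup\{(r-E/r,\,0): r\mid E,\ r>0\}.
\]
This set is integral, since the point belonging to $r$ has distance $r+E/r$ from $(0,2\sqrt E)$. The idea of the construction goes back to \cite{AE}. We show that for large $n$ every set of minimum diameter is congruent to a subset of some $\Ps_E$, and that
\[
\log d(2,n)\sim\frac{\log n\,\log\log n}{\log4}
\]
(Theorem~\ref{thm:kw}). More precisely, with $\tau$ the divisor function, the largest cardinality of a non-collinear integral point set of diameter at most $N$ is asymptotic to
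\[
\frac{1}{\sqrt{\pi\log N\log\log N}}\ \max_{E\le N^2}\ \tau(E)\log\frac{N^2}{E}
\]
(Theorem~\ref{thm:formula}). This quantity is $4^{(1+o(1))\log N/\log\log N}$. If every line is required to miss at least two points, the base drops from $4$ to exactly $3$ (Theorem~\ref{thm:second}).

The main step is to show that a second point off the line destroys almost all of the collinear points. As in \cite{KW}, these points correspond to divisors of an integer. We treat the divisors as a code, a point of view close to Lenstra's \cite{Len}, and use the arguments behind the Singleton, Hamming and Elias bounds \cite{vL}. We combine them with the determinant method of Bombieri and Pila \cite{BP} in Heath-Brown's $p$-adic form \cite{HB}, applied at the primes of bad reduction of a curve of genus one. Packing bounds were used for counting integral points on elliptic curves by Helfgott and Venkatesh \cite{HV}.

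\section{Definitions and basic properties}

\begin{definition}
A finite set $\Ps\subseteq\mathbb E^2$ is an \emph{integral point set} if all its distances are integers. Its \emph{diameter} is the largest distance. By $\nu(N)$ we denote the largest cardinality of a non-collinear integral point set of diameter at most $N$. By $\nu_2(N)$ we denote the same maximum over the sets having at least two points off every line.
\end{definition}

Logarithms are natural, $v_p$ is the $p$-adic valuation, and $p\,\|\,D$ means $v_p(D)=1$. Throughout, $N$ is large and
\[
\ell=\log\log N,\qquad L=\frac{\log N}{\ell},\qquad
\tau^*(X)=\max_{m\le X}\tau(m),\qquad T=\tau^*(N^2).
\]
Asymptotic notation refers to $N\to\infty$. Unless stated otherwise, it is uniform apart from parameters declared to be fixed.

\begin{theorem}[Greenfeld, Iliopoulou and Peluse, 2024 {\cite[Theorem~1.1]{GIP}}]\label{thm:gip}
Let $\Ps\subseteq[-N,N]^2$ be an integral point set. Then either $\abs{\Ps}\le(\log N)^{O(1)}$, or some line or circle contains all but $O((\log\log N)^2)$ points of $\Ps$.
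\end{theorem}

\begin{definition}
For positive integers $r,r'$ we put $\dist(r,r')=\lcm(r,r')/\gcd(r,r')$.
\end{definition}

If $r$, $r'$ and $D_1$ divide $D$, then comparing exponents gives
\begin{equation}\label{eq:project}
\dist\bigl(\gcd(r,D_1),\gcd(r',D_1)\bigr)\ge\dist(r,r')\,D_1/D.
\end{equation}
If $D>Y\ge1$, then $D$ has a divisor $D_1>Y$ with $D_1/p\le Y$ for some prime $p\mid D_1$. We call it a \emph{divisor just above $Y$}. It satisfies $\tau(D_1)\le2\tau(D_1/p)\le2\tau^*(Y)$.

\section{Integers with many divisors}

We call a prime \emph{tiny} if it is at most $y=(\log N)/\ell^3$. Note that $\log y\sim\ell$. Let $m\le N^5$. Each prime contributes a factor $O(\log N)$ to $\tau(m)$, so the tiny primes together contribute $e^{o(L)}$. Counted with multiplicity, $m$ has at most $\log m/\log y$ other prime factors. Since $e+1\le2^e$, we get the upper bounds in Wigert's classical estimates
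\begin{equation}\label{eq:wigert}
\tau^*(N)=2^{(1+o(1))L},\qquad T=4^{(1+o(1))L}.
\end{equation}
The lower bounds come from products of the first primes. The exchange arguments in this section are in the spirit of Ramanujan \cite{Ram}.

\begin{lemma}\label{lem:regular}
Let $N\le X\le N^3$ and $Z\ge1$.
\begin{enumerate}[(a)]
\item If $Z\le X$, then $\tau^*(X/Z)\le2\cdot2^{-\log Z/(2\ell)}\,\tau^*(X)$.
\item If $Z\le N$, then $\tau^*(XZ)\le2\cdot4^{\log Z/\ell}\,\tau^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integer $m\le X/Z$ has $O(\log N)$ prime factors. So we can multiply it by $\lfloor\log Z/(2\ell)\rfloor$ new primes below $(\log N)^2=e^{2\ell}$. The product is at most $X$, which gives~(a).

From $m\le XZ$ we remove non-tiny prime factors one at a time, until the result is at most $X$ or has only tiny prime factors. This takes at most $1+2\log Z/\ell$ steps, and each step at most halves $\tau$. In either case the result has at most $\tau^*(X)$ divisors.
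\end{proof}

\begin{lemma}\label{lem:typical}
Fix $A\ge1$ and $0<\varepsilon\le1/10$. Let $D\le N^2(\log N)^A$ and $\tau(D)\ge T(\log N)^{-A}$. Call a prime $p$ \emph{typical} if $p\,\|\,D$ and $\abs{\log p-\ell}\le\varepsilon\ell$.
\begin{enumerate}[(a)]
\item The product of the typical primes is $N^{2+o(1)}$. In particular there are more than $L$ of them, and the remaining part of $D$ is $N^{o(1)}$.
\item For every interval $I$, at most $C(1+\abs I/\ell)\tau(D)/\sqrt L$ divisors $r$ of $D$ satisfy $\log r\in I$. Here $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'=\prod p^{e_p}$ be the part of $D$ consisting of non-tiny primes. The numbers
\[
\delta_p=e_p\frac{\log p}{\log y}-\log_2(e_p+1)
\]
are non-negative. By \eqref{eq:wigert} their sum is at most $\log D'/\log y-(2-o(1))L$. Hence $D'=N^{2+o(1)}$ and $\sum\delta_p=o(L)$. If $e_p\ge2$ or $\log p>(1+\varepsilon)\ell$, then $\delta_p\gg e_p\log p/\ell$. So these primes contribute $N^{o(1)}$ to $D'$. All other primes of $D'$ are typical, and (a) follows.

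For (b) we use Erd\H{o}s's antichain argument \cite{Erd}. It suffices to treat $\abs I\le\ell/2$. Let there be $m>L$ typical primes, and fix the part of $r$ coprime to them. The sets of typical primes which complete it to a divisor with $\log r\in I$ form an antichain. By Sperner's theorem there are $O(2^m/\sqrt m)$ of them.
\end{proof}

\begin{definition}
An integer $D$ is called \emph{$A$-rich} if $D\le N^2(\log N)^A$ and $\tau(D)\ge T/A$.
\end{definition}

\begin{lemma}\label{lem:rich}
Fix $A\ge1$ and let $D$ be $A$-rich.
\begin{enumerate}[(a)]
\item Every prime power dividing $D$ is at most $(\log N)^{O(1)}$.
\item There is $c=c(A)\in(0,1)$ such that $p^2\mid D$ for all primes $p\le(\log N)^c$.
\item For every interval $I\subseteq[-A\ell,A\ell]$, the number of divisors $r$ of $D$ with $\log(r/\sqrt D)\in I$ is
\[
\tau(D)\,\frac{\abs I+o(\ell)}{\sqrt{\pi\ell\log N}}.
\]
\end{enumerate}
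\end{lemma}

\begin{proof}
Lemma~\ref{lem:typical} gives $D\ge N$, and Lemma~\ref{lem:regular}(b) gives $\tau(D)\gg\tau^*(D)$. Write $e_p=v_p(D)$.

For $Z=p^{\lceil e_p/2\rceil}$ we have $\tau(D/Z)\ge\tau(D)/2\gg\tau^*(D)$. So $\log Z\ll\ell$ by Lemma~\ref{lem:regular}(a), which proves (a). If $e_p\le1$ and $j=\lfloor\ell/\log p\rfloor$, then
\[
\tfrac j2\,\tau(D)\le\tau(Dp^j)\le\tau^*(D\log N)\ll\tau(D).
\]
Hence $j\ll1$, which proves (b).

For (c) let $r$ be a uniformly random divisor of $D$. Then $\xi=\log(r/\sqrt D)$ is a sum of independent symmetric variables $\xi_p$ with $\abs{\xi_p}\le\frac12e_p\log p\ll\ell$. The variance of $\xi_p$ is $\frac14(\log p)^2$ if $e_p=1$, and it is always $O(\ell e_p\log p)$. Since $\varepsilon$ is arbitrary in Lemma~\ref{lem:typical}(a), the variance of $\xi$ is
\[
\sigma^2=(\tfrac12+o(1))\,\ell\log N.
\]
Let $\varphi$ be the characteristic function of $\xi$. For a small constant $c_0>0$ and $\abs t\le c_0/\ell$, symmetry gives $\log\varphi(t)=-\sigma^2t^2/2+O(\sigma^2\ell^2t^4)$. Thus
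\begin{equation}\label{eq:smallt}
\abs{\varphi(t)-e^{-\sigma^2t^2/2}}\ll\sigma^2\ell^2t^4e^{-\sigma^2t^2/4}.
\end{equation}

Now fix $K\ge10$ and let $c_0/\ell\le\abs t\le K/\ell$. Take typical primes $p_1<\dots<p_{2m}$ for $\varepsilon=1/K$, where $m=\lfloor L/2\rfloor$. For $j\le m$ we have
\[
m(\log N)^{-1.1}\le\log(p_{j+m}/p_j)\le2\ell/K.
\]
So $\theta_j=\frac12\abs t\log(p_{j+m}/p_j)$ lies between $(\log N)^{-0.2}$ and $1$. The primes $p_j$ and $p_{j+m}$ contribute to $\abs{\varphi(t)}$ the factor
\[
\bigl|\cos(\tfrac t2\log p_j)\cos(\tfrac t2\log p_{j+m})\bigr|\le\tfrac12(1+\cos\theta_j)\le e^{-\theta_j^2/4}.
\]
Hence $\abs{\varphi(t)}\le\exp(-\sqrt{\log N})$ in this range, and the same bound holds for $e^{-\sigma^2t^2/2}$.

Let $\Phi$ be the standard normal distribution function. Esseen's smoothing inequality \cite[XVI.3]{Fel} states that for every $U>0$
\[
\sup_x\abs{\Pr(\xi\le x)-\Phi(x/\sigma)}\ll
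\int_{-U}^{U}\frac{\abs{\varphi(t)-e^{-\sigma^2t^2/2}}}{\abs t}\,dt+\frac1{\sigma U}
\]
with an absolute constant. For $U=K/\ell$ the integral is $O(\ell^2/\sigma^2)$, by \eqref{eq:smallt} and the bounds just proved. As $K$ is arbitrary, the supremum is $o(\ell/\sigma)$. On $[-A\ell,A\ell]$ the derivative of $\Phi(x/\sigma)$ is $(1+o(1))/\sqrt{\pi\ell\log N}$, and (c) follows.
\end{proof}

\section{Points on a line and points on a circle}

The correspondence between collinear points and factorizations in the next lemma is that of \cite{KW}. What we need in addition is the distance bound in part (c).

\begin{lemma}\label{lem:line}
Let $\abs X\ge2$ and $h\ne0$, and let $\{(0,h)\}\cup\{(x,0):x\in X\}$ be an integral point set of diameter at most $N$. Write $s=s(x)=\sqrt{x^2+h^2}$.
\begin{enumerate}[(a)]
\item All $x\in X$ are rational with the same denominator $w\le2N$. The number $D=w^2h^2$ is an integer coprime to $w$, and $D\le w^2N^2$.
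\item The numbers $r=r(x)=w(s+x)$ are distinct divisors of $D$, all congruent modulo $w$. We have $D/r=w(s-x)$ and $\max(r,D/r)\le2wN$.
\item Any two of these divisors satisfy $\dist(r_1,r_2)>w$ and $\dist(r_1,r_2)\ge D/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences $x_1-x_2$ are integers, and $x_1+x_2=(s_1^2-s_2^2)/(x_1-x_2)$. So $2x_1$ is rational with denominator at most $N$, and all elements of $X$ have the same denominator. The numbers $w(s\pm x)$ are positive integers coprime to $w$ with product $D$. Since $x=(r-D/r)/(2w)$ and $\abs x,\abs h\le s\le N$, parts (a) and (b) follow.

Write $r_1/r_2=\alpha/\beta$ in lowest terms, so that $\dist(r_1,r_2)=\alpha\beta$. As $\gcd(r_1,r_2)$ is coprime to $w$, the non-zero integer $\alpha-\beta$ is divisible by $w$. Therefore $\alpha\beta>w$ and
\[
N^2\ge(x_1-x_2)^2-(s_1-s_2)^2=\frac{D(r_1-r_2)^2}{w^2r_1r_2}
=\frac{D(\alpha-\beta)^2}{w^2\alpha\beta}\ge\frac D{\alpha\beta}.\qedhere
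\]
\end{proof}

For circles, \cite[Proposition~1.5]{GIP} gives the bound $N^{O(1/\log\log N)}$, extending work of Bat-Ochir \cite{Bat}. We need an explicit constant in the exponent.

\begin{lemma}\label{lem:circle}
An integral point set of diameter at most $N$ on a circle has at most $12\tau^*(N)=2^{(1+o(1))L}$ points.
\end{lemma}

\begin{proof}
We may assume that there are at least three points. Let them be $z_j=z_1\zeta_j^2\in\mathbb C$ with $\abs{z_1}=\rho$ and $\abs{\zeta_j}=1$, and put $d_{jk}=\abs{z_j-z_k}$. Then
\begin{equation}\label{eq:chord}
\zeta_j/\zeta_k-\zeta_k/\zeta_j=\pm\ii\,d_{jk}/\rho.
\end{equation}
We take $\zeta_1=1$. The formula for the circumradius shows $\rho^2\in\Q$. For $j\ne1$ the real part of $\zeta_j$ is, up to sign, the cosine of an inscribed angle over the chord $z_1z_j$, so it is rational by the law of cosines. With \eqref{eq:chord} we see that all $\zeta_j$ are elements of norm $1$ in the imaginary quadratic field $\Q(\ii\rho)$.

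For each split prime $p$ we fix an extension of $v_p$ to this field and put $m_j(p)=v_p(\zeta_j)$ and $e_p=v_p(\ii\rho)$. An element of norm $1$ is a unit at all non-split primes, and it has opposite valuations at the two primes above a split prime. So the numbers $m_j(p)$ determine $\zeta_j$ up to one of at most six roots of unity. By \eqref{eq:chord},
\[
v_p(d_{jk})\ge e_p-\abs{m_j(p)-m_k(p)},
\]
with equality if $m_j(p)\ne m_k(p)$. In that case $\abs{m_j(p)-m_k(p)}\le e_p$, because $d_{jk}$ is an integer.

It follows that $r_j=\prod_p p^{\,m_j(p)-\min_km_k(p)}$ divides $R=\prod_{e_p>0}p^{e_p}$, and that $R/\dist(r_j,r_k)$ divides $d_{jk}$. So $\dist(r_j,r_k)\ge R/N$ for $j\ne k$. Let $R_1=R$ if $R\le N$, and otherwise let $R_1$ be a divisor of $R$ just above $N$. By \eqref{eq:project}, different values of $r_j$ give different values of $\gcd(r_j,R_1)$. Hence there are at most $6\tau(R_1)\le12\tau^*(N)$ points.
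\end{proof}

\section{Two points off a line}

We start with a $p$-adic estimate. Here $\Z_p$ denotes the $p$-adic integers and $z_+=\max(z,0)$.

\begin{lemma}\label{lem:local}
Let $p$ be an odd prime, and let $a,\eta,\eta'\in\Z_p$ with $v_p(\eta)=1$ and $p\mid\eta'$. Let $\kappa,\kappa'\in\{\pm1\}$. Consider $k$ triples $(x,s,s')\in\Z_p^3$ satisfying
\[
s^2=x^2+\eta,\qquad s'^2=(x-a)^2+\eta',\qquad
s\equiv\kappa x,\quad s'\equiv\kappa'(x-a)\pmod p.
\]
Evaluate $k$ polynomials in $\Z_p[x,s,s']$ of degree at most $M$ at these triples. Then the resulting $k\times k$ determinant has valuation at least $\frac14(k-M-1)_+^2$.
\end{lemma}

\begin{proof}
By changing the signs of $s$ and $s'$ we may assume $\kappa=\kappa'=1$. We construct functions $g_1,g_2,\ldots$ on the triples with two properties. The values of $g_i$ are divisible by $p^{\lceil i/2\rceil}$. Modulo any given power of $p$, each polynomial of degree at most $M$ agrees on the triples with a $\Z_p$-linear combination of $1,x,\dots,x^M,g_1,g_2,\ldots$

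This suffices. Expanding by multilinearity, every non-zero determinant which occurs uses at least $k-M-1$ different functions $g_i$, and $\sum_{i\le t}\lceil i/2\rceil\ge t^2/4$.
\begin{enumerate}[(1)]
\item The case $p\nmid a$:\\
The numbers $u=s-x$ and $u'=s'-(x-a)$ are divisible by $p$. They satisfy
\[
2xu=\eta-u^2,\qquad 2xu'=2au'+\eta'-u'^2.
\]
Eliminating $x$ gives
\begin{equation}\label{eq:mixed}
2a\,uu'=(\eta-u^2)u'-(\eta'-u'^2)u.
\end{equation}
We write a given polynomial in terms of $x,u,u'$. The first two relations reduce it to a combination of $1,x,\dots,x^M$ and monomials $u^iu'^j$. Give a term $\gamma u^iu'^j$ the weight $2v_p(\gamma)+i+j$. If $i,j\ge1$, then \eqref{eq:mixed} replaces it by terms of larger weight. Terms of weight at least $2b$ vanish modulo $p^b$. So modulo $p^b$ all mixed monomials can be removed, and we take $u,u',u^2,u'^2,\ldots$ as the functions $g_i$.

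\item The case $p\mid a$:\\
Here $x$ is a unit, since otherwise $p\mid s$ and $p^2\mid\eta$. Thus
\[
s=x\bigl(1+\eta x^{-2}\bigr)^{1/2},\qquad
s'=x\bigl(1-2ax^{-1}+(a^2+\eta')x^{-2}\bigr)^{1/2},
\]
where both roots are given by the binomial series. In the expansions of these roots the coefficient of $x^{-i}$ is divisible by $p^{\lceil i/2\rceil}$, and this property is preserved under products. A monomial of degree $d\le M$ is $x^d$ times such a series. So we can take $g_i=p^{\lceil i/2\rceil}x^{-i}$.\qedhere
\end{enumerate}
\end{proof}

In the next proof a prime $p\,\|\,D$ would normally split the points into two classes. The second point off the line lets us obtain the same divisibility from only $\sqrt3$ classes per prime on average.

\begin{theorem}\label{thm:two}
If an integral point set of diameter at most $N$ has two points outside a line, then at most $3^{(1+o(1))L}$ of its points lie on that line.
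\end{theorem}

\begin{proof}
Let the two points be $P=(0,h)$ and $P'=(a,h')$, and let the points on the line be $(x,0)$ with $x\in X$, where $\abs X\ge2$. We use the notation $s,w,D,r$ of Lemma~\ref{lem:line} for $P$, and write $s'$ for the distance from $(x,0)$ to $P'$. Fix $0<\varepsilon<1/10$. We show $\abs X\le3^{(1+O(\varepsilon))L}$ for large $N$, with an absolute implied constant.

\smallskip\noindent\emph{The relevant primes.}
If $D\le N^2$, let $D_1=D$. Otherwise we multiply prime powers $p^{v_p(D)}$ until the product $D_1$ first exceeds $N^2$. In both cases $D_1$ is coprime to $D/D_1$, and $D/D_1\le w^2$. By Lemma~\ref{lem:line}(c) and \eqref{eq:project}, the map $x\mapsto\gcd(r,D_1)$ is injective.

Let $Q$ be the set of non-tiny primes $p\,\|\,D_1$, let $m=\abs Q$, and let $q$ be their product. Apart from one prime power, $D_1$ has at most $(2+o(1))L$ non-tiny prime factors, counted with multiplicity. Since $e+1\le3^{e/2}$ for $e\ge2$, we get
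\begin{equation}\label{eq:budget}
m\le(2+o(1))L,\qquad 3^{m/2}\,\tau(D_1/q)\le3^{(1+o(1))L}.
\end{equation}
If $q\le N^\varepsilon$, then $m\le(\varepsilon+o(1))L$, and $\abs X\le\tau(D_1)=2^m\tau(D_1/q)$ gives the claim. So from now on $q>N^\varepsilon$.

Let $p\in Q$. Then $p\nmid w$ and $v_p(h^2)=1$. Lemma~\ref{lem:line} applied to $P'$ shows that $a$ and $h'^2$ are rational. The integer $\abs{PP'}^2=a^2+h^2+h'^2-2hh'$ then shows that $hh'$ is rational, as in Kemnitz's theorem on the characteristic (see \cite{KW}). So $v_p(h'^2)$ is odd. From $h'^2=s'^2-(x-a)^2$ it follows that $x-a\in\Z_p$ and $p\mid h'^2$. In particular $a\in\Z_p$. Moreover $a\ne0$, since otherwise the positive integer $\abs{PP'}$ would be a rational multiple of the irrational number $h$.

For each $x\in X$ and $p\in Q$ we can now choose signs with $s\equiv\kappa x$ and $s'\equiv\kappa'(x-a)$ modulo $p$. We call $(\kappa,\kappa')$ the \emph{type} of $x$ at $p$.

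\smallskip\noindent\emph{Passing to a subset.}
For every $p\in Q$ we choose one of the four types, $c_p$, uniformly and independently at random. Call $x$ \emph{close} if the primes $p\in Q$ at which $x$ has type $c_p$ have product at least $q^{3/4+\varepsilon}$.

Let $J=\lceil(3/4+2\varepsilon)m\rceil$. Over all $J$-element subsets of $Q$, the sum of $\log p$ has average at least $(3/4+2\varepsilon)\log q$ and maximum at most $\log q$. So for a proportion at least $\varepsilon$ of these subsets it is at least $(3/4+\varepsilon)\log q$. Therefore a given $x$ is close with probability at least
\[
\varepsilon\binom mJ3^{m-J}4^{-m}\ge3^{-m/2-O(\varepsilon L)}.
\]
Here we used Stirling's formula and the identity $(4/3)^{3/4}\,4^{1/4}\,3^{1/4}\,4^{-1}=3^{-1/2}$. We fix $(c_p)$ such that at least this proportion of $X$ is close.

Next we partition the close points according to $\gcd(r,D_1/q)$ and $\lfloor\log_2r\rfloor$, and let $Y$ be a largest class. By \eqref{eq:budget},
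\[
\abs X\le3^{(1+O(\varepsilon))L}\,\abs Y.
\]
It remains to show $\abs Y\le4M$, where $M=\lceil2/\varepsilon^2\rceil$.

\smallskip\noindent\emph{The determinant.}
Take $4M$ elements of $Y$ as rows and the $4M$ functions
\begin{equation}\label{eq:columns}
r^i\quad(\abs i\le M),\qquad s'r^i\quad(\abs i\le M-1)
\end{equation}
as columns. Let $\Delta\in\Q$ be the determinant, and assume $\Delta\ne0$. The exponents of $r$ sum to zero, so $\Delta$ does not change if all $r$ are multiplied by one constant. As the values of $r$ differ by at most a factor $2$,
\begin{equation}\label{eq:upper}
\abs\Delta\ll_M N^{2M}.
\end{equation}
The positive exponents in \eqref{eq:columns} sum to $M^2$. We estimate $v_p(\Delta)$ for all primes $p$.
\begin{enumerate}[(1)]
\item If $p\nmid wD$ or $p\mid D_1/q$, then $v_p(r)$ is constant on $Y$. By scaling we get $v_p(\Delta)\ge0$.

\item If $p\mid D/D_1$, then $v_p(\Delta)\ge-M^2v_p(D)$, because $0\le v_p(r)\le v_p(D)$.

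\item If $p\mid w$, then all $r$ are units congruent modulo $w$ to one of them, $r_0$. Unimodular column operations turn \eqref{eq:columns} into $r^{-M}(r-r_0)^i$ with $0\le i\le2M$ and $s'r^{1-M}(r-r_0)^i$ with $0\le i\le2M-2$. So
\[
v_p(\Delta)\ge(4M^2-2M+1)v_p(w)\ge2M^2v_p(w).
\]

\item Let $p\in Q$, and let $k_p$ of the rows have type $c_p$. Replacing $r^{-i}$ by $(D/r)^i=w^i(s-x)^i$ for $i>0$ multiplies $\Delta$ by $D^{M^2}$. All columns then are polynomials in $\Z_p[x,s,s']$ of degree at most $M$. Laplace expansion along the $k_p$ rows and Lemma~\ref{lem:local} give
\[
v_p(\Delta)\ge\tfrac14(k_p-M-1)_+^2-M^2.
\]
\end{enumerate}
All rows are close, so $\sum_{p\in Q}k_p\log p\ge(3+4\varepsilon)M\log q$. By convexity and $2\varepsilon M\ge1$,
\[
\sum_{p\in Q}v_p(\Delta)\log p\ge\Bigl(\tfrac14\bigl((2+4\varepsilon)M-1\bigr)^2-M^2\Bigr)\log q\ge2\varepsilon M^2\log q.
\]
Altogether
\[
\abs\Delta\ge\bigl(w^2D_1/D\bigr)^{M^2}q^{2\varepsilon M^2}\ge N^{2\varepsilon^2M^2}\ge N^{4M}.
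\]
For large $N$ this contradicts \eqref{eq:upper}. So all these determinants vanish.

\smallskip\noindent\emph{Counting zeros.}
It follows that the functions \eqref{eq:columns} are linearly dependent on $Y$. Thus $f(r)+s'g(r)=0$ on $Y$ for Laurent polynomials $f,g$, not both zero, with exponents of absolute value at most $M$ and $M-1$, respectively. We have $s'^2=F(r)$, where
\[
F(r)=(x-a-\ii h')(x-a+\ii h'),\qquad x=\frac{r-D/r}{2w}.
\]
The two factors have no common zero. After multiplication by $r$ they are quadratic polynomials whose discriminants are non-zero multiples of $(a\pm\ii h')^2+h^2$. This does not vanish, since $ah'\ne0$. So $F$ is not a square in $\mathbb C(r)$.

Hence $f^2-Fg^2$ is a non-zero Laurent polynomial with exponents between $-2M$ and $2M$. It vanishes at the $\abs Y$ distinct values of $r$, and we get $\abs Y\le4M$.
\end{proof}

\begin{theorem}\label{thm:second}
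We have $\nu_2(N)=3^{(1+o(1))L}$.
\end{theorem}

\begin{proof}
After a translation, a set of diameter at most $N$ lies in $[-N,N]^2$. The upper bound follows from Theorem~\ref{thm:gip}, Lemma~\ref{lem:circle} and Theorem~\ref{thm:two}.

For the lower bound fix $0<\varepsilon<1$. Let $B$ be the largest product of the first primes with $B\le N^{1-\varepsilon}$, and let $E=B^2$. By the prime number theorem, $\tau(E)=3^{(1-\varepsilon+o(1))L}$. For a random divisor $r$ of $E$, the variable $\log(r/B)$ has mean zero and variance $O(\ell\log N)$. By Chebyshev's inequality, at least half of the divisors satisfy $\max(r,E/r)\le N/2$. The corresponding points $(r-E/r,0)$ and the two points $(0,\pm2B)$ form an integral point set of diameter at most $N$. Every line misses at least two of its points.
\end{proof}

\section{The largest integral point sets}

We put
\[
\Theta(N)=\max_{1\le E\le N^2}\tau(E)\log\frac{N^2}E,\qquad
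G(N)=\frac{\Theta(N)}{\sqrt{\pi\ell\log N}}.
\]

\subsection{A construction based on divisors}

\begin{lemma}\label{lem:construction}
We have $G(N)\asymp T/\sqrt L$ and $\nu(N)\ge(1+o(1))G(N)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}(b), $\tau^*(N^2/\log N)\ge T/8$, so $\Theta(N)\ge T\ell/8$. If $E=N^2e^{-z\ell}$ with $z\ge0$, then Lemma~\ref{lem:regular}(a) gives
\[
\tau(E)\log(N^2/E)\le2z\,2^{-z/2}\,T\ell.
\]
So $\Theta(N)\asymp T\ell$, which is the first assertion. We also see that an integer $E$ attaining the maximum has $z\asymp1$ and $\tau(E)\gg T$. Hence it is $A$-rich for an absolute constant $A$.

From $\Ps_E$ we take the point $(0,2\sqrt E)$ and the points with $\max(r,E/r)\le N/2$. This set has diameter at most $N$. The condition on $r$ means
\[
\abs{\log(r/\sqrt E)}\le\tfrac12\log(N^2/E)-\log2,
\]
so by Lemma~\ref{lem:rich}(c) it holds for $(1+o(1))G(N)$ divisors.
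\end{proof}

\subsection{Classification}

The following theorem covers all sets whose cardinality is within a constant factor of the maximum.

\begin{theorem}\label{thm:classification}
Fix $\delta>0$ and let $N$ be sufficiently large. Let $\Ps$ be a non-collinear integral point set of diameter at most $N$ with $\abs\Ps\ge\delta T/\sqrt L$. Then $\Ps$ is congruent to a subset of $\Ps_E$ for some $E$, and $\abs\Ps\le(1+o(1))G(N)$.
\end{theorem}

\begin{proof}
By \eqref{eq:wigert} and Theorem~\ref{thm:second}, all but one point of $\Ps$ lie on a line. We use the notation of Lemma~\ref{lem:line}, so that $\abs X\gg T/\sqrt L$. Implied constants may depend on $\delta$.

First we show $w\le Z$, where $Z=(\log N)^4$. Assume $w>Z$. Let $D_1=D$ if $D\le N^2Z$, and otherwise let $D_1$ be a divisor of $D$ just above $N^2Z$. By Lemma~\ref{lem:line}(c) and \eqref{eq:project}, the divisors $r_1=\gcd(r,D_1)$ have pairwise distances greater than $Z$. In particular $\tau(D_1)\ge\abs X$.

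Lemma~\ref{lem:typical}(a), applied to $D_1$ after removing at most one prime factor, shows that more than $L$ primes $p\le(\log N)^2$ divide $D_1$. For each $r_1$ and each such $p$, one of $r_1p$ and $r_1/p$ is a divisor of $D_1$. The divisors obtained in this way are distinct, because a coincidence would give two values of $r_1$ at distance at most $Z$. So
\[
\abs X\,L\le\tau(D_1)\le2\tau^*(N^2Z)\ll T,
\]
a contradiction.

Next we show that $D$ is rich. We now have $D\le N^2(\log N)^8$ and $\tau(D)\ge\abs X$, so Lemma~\ref{lem:typical} applies to $D$. Put $\lambda=\log(2wN/\sqrt D)>0$. By Lemma~\ref{lem:line}(b), all $x\in X$ satisfy $\abs{\log(r/\sqrt D)}\le\lambda$. Since $D\le4N^2(\log N)^8e^{-2\lambda}$, Lemma~\ref{lem:regular} gives $\tau(D)\ll2^{-\lambda/\ell}T$. With Lemma~\ref{lem:typical}(b) we obtain
\[
T\ll\abs X\sqrt L\ll(1+\lambda/\ell)\,\tau(D)\ll(1+\lambda/\ell)\,2^{-\lambda/\ell}\,T.
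\]
Hence $\lambda\ll\ell$ and $\tau(D)\gg T$. So for some $A=A(\delta)$ the integer $D$ is $A$-rich and $\lambda\le A\ell$.

Now assume $w>1$. As $w$ is coprime to $D$, Lemma~\ref{lem:rich}(b) gives $w>(\log N)^c$. Consider the typical primes of $D$ for $\varepsilon=c/10$. There are more than $L$ of them, and a residue class modulo $w$ contains at most $1+(\log N)^{1-c/2}=o(L)$ of them.

For any fixed $K$ we can therefore choose typical primes $p_1,\dots,p_K$ successively, such that $p_{j+1}$ avoids the residue classes of the products $p_1^{i_1}\cdots p_j^{i_j}$ with exponents in $\{-1,0,1\}$. Then the $2^K$ divisors of $b=p_1\cdots p_K$ are pairwise incongruent modulo $w$. All $r$ are congruent modulo $w$, so $r$ is determined by $r/\gcd(r,b)$. This is a divisor of $D/b$ whose logarithm lies in a fixed interval of length $2\lambda+2K\ell$. Lemma~\ref{lem:typical}(b) for $D/b$ gives
\[
\abs X\ll(1+K)\,2^{-K}\,T/\sqrt L
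\]
with a constant independent of $K$. For large $K$ this is a contradiction.

So $w=1$ and $D=h^2\le N^2$. By Lemma~\ref{lem:rich}(b) we have $D=4E$ with $E\in\Z$. The integers $s+x$ and $s-x$ have the same parity and an even product, so both are even. With $r'=(s+x)/2$ we get $r'\mid E$ and $x=r'-E/r'$. Hence $\Ps$ is congruent to a subset of $\Ps_E$. Finally $2\lambda=\log(N^2/D)+O(1)$, and Lemma~\ref{lem:rich}(c) gives
\[
\abs X\le\tau(D)\,\frac{\log(N^2/D)+o(\ell)}{\sqrt{\pi\ell\log N}}\le(1+o(1))G(N).\qedhere
\]
\end{proof}

Lemma~\ref{lem:construction} and Theorem~\ref{thm:classification} together give the asymptotic formula.

\begin{theorem}\label{thm:formula}
As $N\to\infty$,
\[
\nu(N)\sim\frac1{\sqrt{\pi\log N\log\log N}}\ \max_{E\le N^2}\ \tau(E)\log\frac{N^2}E.
\]
In particular $\nu(N)\asymp\tau^*(N^2)\sqrt{\log\log N/\log N}$.
\end{theorem}

\begin{theorem}\label{thm:kw}
For all sufficiently large $n$, every non-collinear integral point set of $n$ points with diameter $d(2,n)$ is congruent to a subset of some $\Ps_E$. In particular, $n-1$ of its points are collinear. Moreover
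\[
\log d(2,n)\sim\frac{\log n\,\log\log n}{\log4}.
\]
\end{theorem}

\begin{proof}
Let $N=d(2,n)$, which tends to infinity with $n$. A non-collinear set of more than $n\ge3$ points has a non-collinear subset of $n$ points. So $\nu(N-1)<n\le\nu(N)$. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:regular}(b), both bounds have order $T/\sqrt L$. Hence Theorem~\ref{thm:classification} applies with an absolute constant $\delta$. By \eqref{eq:wigert} we have $\log n\sim(\log4)\log N/\log\log N$. Thus $\log\log n\sim\log\log N$, and the last assertion follows.
\end{proof}

\section{Remarks on integral point sets over $\F_q^2$}

Kiermaier and Kurz \cite{KK} give two series of maximal integral point sets in $\F_q^2$. One consists of part of a line and two points which are mirror images of each other, the other of part of a circle and its center. Both have about $q/2$ points.

In $\mathbb E^2$ these shapes are far apart. The first is the construction in Theorem~\ref{thm:second} and reaches $3^{(1+o(1))L}$ points. By Lemma~\ref{lem:circle} the second has at most $2^{(1+o(1))L}$ points. Over $\F_q$ the mirror image of a point can always be added. In $\mathbb E^2$ it forces the integer $D$ of Lemma~\ref{lem:line} to be a square, and this is the reason why a single point off the line is optimal.

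\section{Conclusion}

We determined the shape of the plane integral point sets of minimum diameter for large $n$, found an asymptotic formula for $\nu(N)$, and showed that a second point off the line lowers the growth rate from $4^{(1+o(1))L}$ to $3^{(1+o(1))L}$.

We have not computed the threshold in Theorem~\ref{thm:kw}, and we expect the value given by our proof to be very large. So the conjecture of Kurz and Wassermann remains open for the finitely many $n$ between their computations and this threshold. It would also be interesting to know how small the bound in Theorem~\ref{thm:two} can be made when the two points are not mirror images.

\end{document}
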